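\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\PC}{PC}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\AC}{AC}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\CIVP}{CIVP}
\DeclareMathOperator{\SCIVP}{SCIVP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\bd}{bd}
\newcommand{\LL}{\mathcal L}
\newcommand{\real}{\mathbb R}
\newcommand{\rat}{\mathbb Q}
\newcommand{\co}{\mathfrak c}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\alg}{\mathcal A(\mathbb D)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
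\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Lineability and spaceability in the Darboux-like algebra]{Lineability and spaceability cardinals for the algebra of Darboux-like functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in ZFC, the lineability number $\LL$ and the uniform and pointwise spaceability numbers $\LL_u$ and $\LL_p$ of every class in the algebra of Darboux-like functions on $\real$. For all seventeen atoms, including the four that consist of connectivity functions which are not almost continuous, $\LL=\LL_u=(2^\co)^+$. The number $\LL_p$ equals $(2^\co)^+$ for the five atoms of almost continuous functions and $\sup_{\kappa<\co}(2^\kappa)^+$ for the other twelve. We also compute these numbers for the almost continuous Darboux functions on $\real^n$, $n\ge2$.
\end{abstract}

\maketitle

\section{Preliminaries and background}

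This paper is concerned with the following question: \emph{if we prescribe which Darboux-like properties a function must have and which it must fail, how large can a linear space, or a closed linear space, of such functions be?}

We measure the answer by the cardinals used by Ciesielski, G\'amez-Merino, Pellegrino, and Seoane-Sep\'ulveda in \cite{CGPS}. For $\F\subset\real^X$ let
\[
\LL(\F)=\min\{\kappa\colon \dim(V)<\kappa\text{ for every linear space }V\subset\F\cup\{0\}\}.
\]
The class $\F$ is \emph{$\mu$-lineable} when $\mu<\LL(\F)$. If only the spaces $V$ closed in the topology $\tau_u$ of uniform convergence, or in the topology $\tau_p$ of pointwise convergence, are admitted, we obtain the \emph{spaceability} numbers $\LL_u(\F)$ and $\LL_p(\F)$. (Thus we read ``dimension $\kappa$'' in the definition from \cite{CGPS} as ``dimension at least $\kappa$.'' This is necessary, as no $\tau_p$-closed space has dimension $\omega$.) For $X=\real^n$,
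\begin{equation}\label{trivial}
\LL_p(\F)\le\LL_u(\F)\le\LL(\F)\le(2^\co)^+.
\end{equation}

Functions are identified with their graphs, and perfect sets are nonempty. For $H\subset\real^2$ we write $\pi[H]$ for the projection of $H$ on the first axis and $H_x$ for its vertical section at $x$.

\begin{definition}
A function $f\colon X\to\real$ on a topological space $X$ belongs to
\begin{itemize}
\item $\D(X)$ (is \emph{Darboux}) if it maps connected sets onto connected sets;
\item $\Conn(X)$ (is a \emph{connectivity} function) if $f\restriction Z$ is connected for each connected $Z\subset X$;
\item $\AC(X)$ (is \emph{almost continuous}) if every open set $O\supset f$ in $X\times\real$ contains a continuous $g\colon X\to\real$;
\item $\Ext(X)$ (is \emph{extendable}) if $f=F(\cdot,0)$ for some $F\in\Conn(X\times[0,1])$;
\item $\PC(X)$ (is \emph{peripherally continuous}) if, for every $\varepsilon>0$, each $x$ has arbitrarily small open neighborhoods $W$ with $|f-f(x)|<\varepsilon$ on $\bd(W)$.
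\end{itemize}
For $X=\real$ the domain is omitted. A function $f\colon\real\to\real$ belongs to
\begin{itemize}
\item $\CIVP$ if for all $a<b$ and each perfect $K$ between $f(a)$ and $f(b)$, some perfect $C\subset(a,b)$ satisfies $f[C]\subset K$;
\item $\SCIVP$ if such a $C$ can always be found with $f\restriction C$ continuous;
\item $\PR$ (has \emph{perfect roads}) if each $x$ is a two-sided limit point of a perfect set $P$ such that $f\restriction P$ is continuous at $x$.
\end{itemize}
\end{definition}

On $\real$ these eight classes form two chains (see \cite{CGPS,CNRS}):
\[
\Ext\subset\AC\subset\Conn\subset\D\subset\PC,\qquad
\Ext\subset\SCIVP\subset\CIVP\subset\PR\subset\PC.
\]
The algebra $\alg$ of subsets of $\PC$ that they generate has seventeen atoms \cite{CNRS}. These are $\Ext$ and the sixteen classes $\R_i\cap\K_j$, where
\begin{align*}
\R_1&=\AC, & \K_1&=\SCIVP\setminus\Ext,\\
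\R_2&=\Conn\setminus\AC, & \K_2&=\CIVP\setminus\SCIVP,\\
\R_3&=\D\setminus\Conn, & \K_3&=\PR\setminus\CIVP,\\
\R_4&=\PC\setminus\D, & \K_4&=\PC\setminus\PR.
\end{align*}

It was proved in \cite[Theorem 3.1]{CGPS} that
\begin{equation}\label{ext}
\LL_p(\Ext)=(2^\co)^+.
\end{equation}
The same value for the atom $\AC\setminus\PR$ follows from the result on Jones functions in \cite[Proposition 4.3]{CGPS}. Later, Albkwre and Ciesielski showed that all atoms are $\co$-lineable \cite{AC1}, and that the atoms contained in $\AC\setminus\Ext$, in $\PC\setminus\D$ \cite{AC2}, or in $\D\setminus\Conn$ \cite{AC3} are $2^\co$-lineable. To our knowledge, the $2^\co$-lineability of $\Conn\setminus\AC$ has remained open, as has the problem on spaceability numbers posed in \cite[Problem 3.4]{CGPS}. The next theorem settles both and gives all three cardinals throughout the algebra.

\begin{theorem}\label{main}
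Let $\varnothing\ne\F\in\alg$. Then $\LL(\F)=\LL_u(\F)=(2^\co)^+$ and
\[
\LL_p(\F)=\begin{cases}
(2^\co)^+&\text{if }\F\cap\AC\ne\varnothing,\\
\sup\{(2^\kappa)^+\colon\kappa<\co\}&\text{if }\F\cap\AC=\varnothing.
\end{cases}
\]
\end{theorem}

No assumption on $\co$, not even regularity, is used in the proof.

\begin{remark}
Let $\varnothing\ne\F\in\alg$ be disjoint from $\AC$, as are all nine classes in \cite[Problem 3.4]{CGPS}. Then $\F\cup\{0\}$ contains a $\tau_p$-closed space of dimension $2^\co$ if, and only if, $2^\kappa=2^\co$ for some $\kappa<\co$. This is independent of ZFC. Under the continuum hypothesis or Martin's axiom $\LL_p(\F)=\co^+$, while $\LL_p(\F)=(2^\co)^+$ in any model of $\co=\omega_2$ and $2^{\omega_1}=2^{\omega_2}$.
\end{remark}

Section~\ref{sec2} contains the upper bound for $\LL_p$. In Section~\ref{sec3} we reduce Theorem~\ref{main} to one construction for each atom and carry it out outside $\Conn\setminus\AC$. That class requires a different method and is treated in Section~\ref{sec4}. Section~\ref{sec5} solves \cite[Problem 4.9]{CGPS}, which concerns functions on $\real^n$.

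\section{Relation between pointwise spaceability and almost continuity}\label{sec2}

Here we show that a sufficiently large $\tau_p$-closed space cannot avoid the nonzero almost continuous functions.

\begin{theorem}\label{upper}
If $V\subset\real^\real$ is a $\tau_p$-closed linear space and $V\cap\AC=\{0\}$, then $\dim(V)\le2^\kappa$ for some infinite $\kappa<\co$.
\end{theorem}

We need a relative form of a classical criterion, which is the case $P=\real$ of the next lemma (see \cite{Nat}). A \emph{portion} of $P$ is a nonempty intersection of $P$ with an open interval.

\begin{lemma}\label{acrit}
Let $P\subset\real$ be perfect and let $f\colon\real\to\real$ vanish on the closure of each component of $\real\setminus P$. If $f$ meets every closed $H\subset\real^2$ for which $\pi[H]$ contains a portion of $P$, then $f\in\AC$.
\end{lemma}

\begin{proof}
Let $O\supset f$ be open. The $F_\sigma$ set $\pi[\real^2\setminus O]$ contains no portion of $P$. By Baire's theorem, $G=\{x\in P\colon\{x\}\times\real\subset O\}$ is dense in $P$. Write $a\prec b$ if $a<b$ and $O$ contains a continuous function on $[a,b]$ that agrees with $f$ at $a$ and $b$. This relation is transitive.

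Fix $a$ and a $\delta>0$ with $[a-\delta,a+\delta]\times\{f(a)\}\subset O$. We claim that $a\prec b$ for all $b\in(a,a+\delta)$. If $(a,b)\cap P=\varnothing$, the zero function is a witness. Otherwise let $b'=\sup(P\cap(a,b))$. As $P$ is perfect, $b'$ is a limit from the left of points of $P$. So there is an $x\in G\cap(a,b')$ with $[x,b']\times\{f(b')\}\subset O$. The broken line with vertices $\la a,f(a)\ra$, $\la x,f(a)\ra$, $\la x,f(b')\ra$, $\la b',f(b')\ra$ lies in $O$, and a slight tilt of its vertical part shows that $a\prec b'$. If $b'<b$, then $f=0$ on $[b',b]$, so $b'\prec b$. This proves the claim. By symmetry, $b\prec a$ for all $b\in(a-\delta,a)$.

Consequently, $\{b\colon a\prec b\}$ is nonempty and unbounded: a finite supremum $s$ would satisfy $a\prec s\prec s'$ for some $s'$. The same holds to the left. Thus there is a chain $\dots\prec a_{-1}\prec a_0\prec a_1\prec\cdots$ unbounded in both directions. The union of its witnesses is a continuous function on $\real$ contained in $O$.
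\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
For $x\in\real$ let $\hat x$ be the functional $v\mapsto v(x)$ on $V$. For $A\subset\real$ let $E(A)$ be the span of $\{\hat x\colon x\in A\}$, and put $E=E(\real)$. If $\psi\colon E\to\real$ is linear, then the function $f_\psi(x)=\psi(\hat x)$ satisfies every finite linear relation between values that holds throughout $V$. So on each finite set it agrees with a member of $V$. Since $V$ is closed, $f_\psi\in V$. Conversely, every $v\in V$ is of this form, with $\psi$ the evaluation at $v$. Hence $|V|\le\co^\kappa=2^\kappa$ for $\kappa=\dim(E)+\omega$, and it is enough to rule out the case $\dim(E)=\co$.

Assume that $\dim(E)=\co$. Let $U$ be the union of the open intervals $I$ with rational endpoints such that $\dim(E(I))<\co$, and let $U^*$ be $U$ together with the endpoints of its components. As $\co$ has uncountable cofinality, $\dim(E(U^*))<\co$. It follows that $P=\real\setminus U$ is nonempty, that it has no isolated points, and that $\dim(E(P'))=\co$ for every portion $P'$ of $P$.

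List as $\la H_\gamma\colon\gamma<\co\ra$ the closed subsets of $\real^2$ whose projections contain a portion of $P$. By induction choose $\la x_\gamma,y_\gamma\ra\in H_\gamma$ with
\[
\hat x_\gamma\notin E(U^*\cup\{x_\beta\colon\beta<\gamma\}).
\]
There is a linear $\psi\colon E\to\real$ that vanishes on $E(U^*)$ and sends each $\hat x_\gamma$ to $y_\gamma$. By Lemma~\ref{acrit}, $f_\psi\in V\cap\AC$. But $f_\psi$ meets $\real\times\{1\}$, a contradiction.
\end{proof}

\section{Lineability and spaceability of the atoms on $\real$}\label{sec3}

For $\xi<\co$ let $p_\xi$ be the coordinate form $t\mapsto t(\xi)$ on $\real^\co$. A \emph{scheme} on a set $X$ assigns to each $x\in X$ a finite linear combination $e_x$ of the forms $p_\xi$. It determines a pointwise continuous linear map $t\mapsto f_t$ from $\real^\co$ to $\real^X$, where
\[
f_t(x)=e_x(t).
\]
The spaces $V(\vec f\,)$ of \cite{CGPS} correspond to schemes in which every $e_x$ is a multiple of a single $p_\xi$. Put
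\[
T=\{t\in\real^\co\colon|t[\co]|<\co\}.
\]
This is a linear space. It contains $\{0,1\}^\co$, so its dimension is $2^\co$.

\begin{theorem}\label{schemes}
For all $i,j\in\{1,2,3,4\}$ there is a scheme on $\real$ such that
\begin{enumerate}
\item[(a)] $f_t$ is dense in $\real^2$ for every nonzero $t\in\real^\co$;
\item[(b)] $f_t\in\R_i\cap\K_j$ for every nonzero $t\in T$ and, if $i=1$, for every nonzero $t\in\real^\co$.
\end{enumerate}
\end{theorem}

We first check that this implies the main result.

\begin{lemma}\label{closed}
Suppose that, for a scheme on $X$, the map $t\mapsto f_t$ is one-to-one. Then for every infinite cardinal $\kappa\le\co$ the space
$V_\kappa=\{f_t\colon t(\xi)=0\text{ for all }\xi\ge\kappa\}$
is $\tau_p$-closed and has dimension $2^\kappa$.
\end{lemma}

\begin{proof}
The linear functionals on the span of the forms $p_\xi$ are exactly the evaluations at points $t\in\real^\co$, and no nonzero one annihilates all $e_x$. So each $p_\xi$ is a finite combination of the forms $e_x$. This yields a continuous linear $\Psi\colon\real^X\to\real^\co$ with $\Psi(f_t)=t$. Now $g\in V_\kappa$ exactly when $g=f_{\Psi(g)}$ and $\Psi(g)(\xi)=0$ for $\xi\ge\kappa$, and these conditions are closed. Finally, $\dim(\real^\kappa)=2^\kappa$ by the Erd\H os--Kaplansky theorem.
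\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bounds are \eqref{trivial} and Theorem~\ref{upper}. For the lower bounds it suffices to consider atoms, and by \eqref{ext} only $\F=\R_i\cap\K_j$. Take a scheme from Theorem~\ref{schemes}. By (a), the map $t\mapsto f_t$ is one-to-one and any two distinct functions $f_t$ have an unbounded difference. So $\{f_t\colon t\in T\}\subset\F\cup\{0\}$ is $\tau_u$-closed and has dimension $2^\co$. Moreover, $V_\kappa\subset\F\cup\{0\}$ for all infinite $\kappa<\co$, and also for $\kappa=\co$ when $i=1$. Lemma~\ref{closed} completes the argument.
\end{proof}

The proof of Theorem~\ref{schemes} rests on two lemmas. The first supplies the graphs that the functions $f_t$ will have to avoid when $i\in\{2,3\}$. The second takes care of the index $j$. Write $Q_s=\rat+s$.

\begin{lemma}\label{stairs}
There are functions $\varphi_s\colon\real\to(1,\infty)$, $s\in\real$, and finite sets $N(y),S(y)\subset\real$, $y\in\real$, with $N(0)=\varnothing$, such that:
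\begin{enumerate}
\item[(a)] the map $\la s,x\ra\mapsto\varphi_s(x)$ is Borel and one-to-one;
\item[(b)] $\varphi_s$ is decreasing, right continuous, and discontinuous exactly on $Q_s$;
\item[(c)] if $\lambda,\lambda'\ne0$ and $\la\lambda,s\ra\ne\la\lambda',s'\ra$, then $|\lambda\varphi_s\cap\lambda'\varphi_{s'}|\le1$;
\item[(d)] if $\rho y=\varphi_s(x)$, then $x\in N(y)$ or $s\in S(\rho)$;
\item[(e)] for each $x$ the set $\{y>0\colon x\notin N(y)\}$ is dense in $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a perfect set of reals linearly independent over $\rat$ (see \cite[\S19]{Ke}). So we can fix a Cantor set $L\subset(1,\infty)$ and a Hamel basis containing $\log[L]$. Let $\theta\colon\{0,1\}^\omega\to L$ be a homeomorphism that is increasing for the lexicographic order, and let $\rat=\{q_n\colon n<\omega\}$. Put $\varphi_s(x)=\theta(w_{s,x})$, where
\[
w_{s,x}(2n)=1\iff x<q_n+s,\qquad w_{s,x}(2n+1)=1\iff s<q_n.
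\]
The odd coordinates determine $s$, and then the even ones determine $x$. This gives (a). As a function of $x$, the coordinate $2n$ is nonincreasing, right continuous, and discontinuous just at $q_n+s$. This gives (b). In (c) the case $s=s'$ is clear. If $s\ne s'$, agreement at two points $x\ne x'$ would give the relation $\varphi_s(x)\varphi_{s'}(x')=\varphi_s(x')\varphi_{s'}(x)$ among four distinct elements of $L$, which is impossible.

For $y\ne0$ let $\supp(y)$ be the finite set of those $l\in L$ for which $\log l$ occurs in the expansion of $\log|y|$ in the Hamel basis, and let $\supp(0)=\varnothing$. By (a), the sets
\[
N(y)=\{x\colon(\exists s)\ \varphi_s(x)\in\supp(y)\},\qquad
S(y)=\{s\colon(\exists x)\ \varphi_s(x)\in\supp(y)\}
\]
are finite. If $\rho y=l\in L$, then $l\in\supp(y)\cup\supp(\rho)$, whence (d). The set in (e) contains all rational powers of $\varphi_0(x+1)$.
\end{proof}

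Call a point $x$ \emph{safe} if $e_x=yp_\xi$ for some $\xi<\co$ and $y\in\real$ with $x\notin N(y)$. In particular, $x$ is safe when $e_x=0$. For $t\in T$ the set $S_t=\bigcup_{\rho\in t[\co]}S(\rho)$ has cardinality less than $\co$, and by Lemma~\ref{stairs}(d)
\begin{equation}\label{safe}
f_t(x)\ne\varphi_s(x)\quad\text{whenever $x$ is safe and $s\notin S_t$.}
\end{equation}

We fix two more sets. First, choose pairwise disjoint Cantor sets $C_n$, $n<\omega$, such that every open interval contains one of them, and let $M=\bigcup_nC_n$. This set is meager. Second, list the perfect subsets of $\real$ as $\la P_\gamma\colon\gamma<\co\ra$ and choose inductively $b_\gamma\in P_\gamma\setminus\{0\}$ and $a_\gamma>0$ so that all the numbers $\log|b_\gamma|$ and $\log a_\gamma$ are distinct and linearly independent over $\rat$. The set $B=\{b_\gamma\colon\gamma<\co\}$ meets every perfect set, hence meets it in an infinite set. Each set $\rho B$ contains at most one $a_\gamma$, so
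\begin{equation}\label{B}
\text{$\real$ is not a union of fewer than $\co$ sets of the form $\rho B$, $\rho\in\real$.}
\end{equation}

To exclude extendability we follow Ciesielski and Ros{\l}anowski and use their result \cite[Theorem 3.1]{CR}.

\begin{proposition}\label{CRthm}
Let $f\in\Ext$ be dense in $\real^2$, let $a<b$, and let $K$ be a Cantor set between $f(a)$ and $f(b)$. Then there is a Cantor set $C$ between $a$ and $b$ such that $f[C]\subset K$ and $f\restriction C$ is continuous and strictly increasing.
\end{proposition}

\begin{lemma}\label{columns}
For each $j\in\{1,2,3,4\}$ one can define the forms $e_x$, $x\in M$, so that each is of the form $yp_\xi$ with $y\in B\cup\{0\}$ and $x\notin N(y)$, and so that the following holds. If a scheme on $\real$ extends this assignment and
\begin{equation}\label{zeros}
\text{every perfect subset of $\real\setminus M$ contains an $x$ with $e_x=0$,}
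\end{equation}
then every $f_t$ that is dense in $\real^2$ belongs to $\K_j$.
\end{lemma}

\begin{proof}
Let $\Y_1$ and $\Y_2$ consist of the one-element and the two-element subsets of $B$, respectively. Fix a countable $B_0\subset B$ dense in $\real$ and let $\Y_3$ consist of the sets $B_0\cap J$, where $J$ is a nonempty open interval. Let $\Y_4=\varnothing$.

Identify each $C_n$ with $\{0,1\}^\omega\times\{0,1\}^\omega$ by a homeomorphism, let $C_{n,r}$ be the fiber with first coordinate $r$, and fix a Bernstein set $A\subset\{0,1\}^\omega$. For each $n$, assign to the pairs $\la\xi,Y\ra\in\co\times\Y_j$ distinct points $r\in A$ so that $C_{n,r}$ misses the countable set $\bigcup_{y\in Y}N(y)$. Call this $C_{n,r}$ a fiber of \emph{type} $\la\xi,Y\ra$. Split it into sets $C^y$, $y\in Y$, each meeting all perfect subsets of $C_{n,r}$, and put $e_x=yp_\xi$ for $x\in C^y$. On the rest of $M$ put $e_x=0$. Then
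\begin{equation}\label{fiber}
f_t[P]=t(\xi)Y\quad\text{for every perfect subset $P$ of a fiber of type $\la\xi,Y\ra$.}
\end{equation}

Assume \eqref{zeros}, let $f_t$ be dense, and fix $\eta$ with $\rho=t(\eta)\ne0$. Every open interval contains fibers of all types $\la\eta,Y\ra$. If $j\in\{1,2\}$ and $K$ is perfect, then $\rho Y\subset K$ for some $Y\in\Y_j$. So $f_t\in\SCIVP$ for $j=1$ and $f_t\in\CIVP$ for $j=2$. If $j=3$, every open interval contains a Cantor set that is mapped into any prescribed open interval. Such Cantor sets, converging to $x$ from both sides, form with $x$ a perfect road at $x$. So $f_t\in\PR$. For $j=4$, density gives $f_t\in\PC$.

For the negative properties, consider a perfect $P$ with $0\notin f_t[P]$. By \eqref{zeros} the Borel set $P\setminus M$ is countable, so some $P\cap C_n$ is uncountable. The first coordinates of its points form a compact subset of $A$, which must be countable. Hence $P$ has a perfect subset $P'$ inside one fiber, necessarily of some type $\la\xi,Y\ra$ with $t(\xi)\ne0$. Applying \eqref{fiber} to the perfect subsets of $P'$, we see that:
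\begin{itemize}
\item if $j=1$, then $f_t\restriction P$ is not one-to-one;
\item if $j=2$, then $f_t\restriction P$ is not continuous;
\item if $j=3$, then $f_t[P]$ is dense in some interval;
\item if $j=4$, then no such $P$ exists.
\end{itemize}
Take $a<b$ with $f_t(a)<1$ and $f_t(b)>2$, and a Cantor set $K\subset[1,2]$. In the first three cases $a$, $b$, and $K$ show that $f_t$ is not in $\Ext$ (by Proposition~\ref{CRthm}), $\SCIVP$, and $\CIVP$, respectively. In the last case $f_t$ has no perfect road at $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schemes} for $i\ne2$]
Define the scheme on $M$ by Lemma~\ref{columns}. Outside $M$ we meet $\co$ requirements. Each asks for a countable subset of $\real\setminus M$, usually a single point, and has $\co$ pairwise disjoint candidates. So by transfinite induction they can all be met with pairwise disjoint sets. At the unused points we put $e_x=0$. In every case we require, for each perfect $P\subset\real\setminus M$, a point $x\in P$ with $e_x=0$. Then \eqref{zeros} holds, and only density and membership in $\R_i$ remain to be arranged.

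\emph{Case $i=1$.} For each $\xi<\co$ and each closed $H\subset\real^2$ such that $\pi[H]$ has nonempty interior, take $x\in\pi[H]\setminus M$ and put $e_x=yp_\xi$ for some $y\in H_x$. This family of sets $H$ is invariant under multiplication of the second coordinate by nonzero reals. Hence, for $t\ne0$, the function $f_t$ meets all of them. It is therefore dense and, by Lemma~\ref{acrit}, almost continuous.

\emph{Case $i=3$.} For each $\xi<\co$, $y\in\real$, and open interval $I$, take $x\in I\setminus(M\cup N(y))$ and put $e_x=yp_\xi$. Add $\co$ requirements, each asking for a coset $Q_s$ disjoint from $M$, and put $e_x=0$ on these cosets. There are $\co$ candidates, since $M+\rat$ is meager. For $t\ne0$ the function $f_t$ maps every open interval onto $\real$, so it is dense and Darboux. All points are safe. If $0\ne t\in T$, one of the chosen cosets is $Q_s$ with $s\notin S_t$. By \eqref{safe}, and since $f_t=0$ on $Q_s$, the graph of $f_t$ is covered by the disjoint open sets
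\[
\{\la x,y\ra\colon y<\varphi_s(x)\}\quad\text{and}\quad\{\la x,y\ra\colon y>\varphi_s(x^-)\}.
\]
It meets both, so $f_t\notin\Conn$.

\emph{Case $i=4$.} For each $\xi<\co$, $y\in B$, and open interval $I$, take $x\in I\setminus M$ and put $e_x=yp_\xi$. For $t\ne0$ the function $f_t$ is dense, hence in $\PC$. Its range lies in the union of the sets $\rho B$, $\rho\in t[\co]\cup\{0\}$. If $0\ne t\in T$, then by \eqref{B} this range is a dense proper subset of $\real$, so $f_t\notin\D$.
\end{proof}

\section{Lineability and spaceability of the atoms in $\Conn\setminus\AC$}\label{sec4}

It remains to prove Theorem~\ref{schemes} for $i=2$. For a single function the method is due to Roberts \cite{Ro} (see also \cite[Section 2]{CR}): the function avoids a closed set that continuous functions cannot avoid, and it stays connected by passing through the vertical gaps of that set. Our closed sets come from the graphs $\varphi_s$. Each has only countably many gaps, and many nonzero members of a large linear space vanish at all points of $Q_s$. These members must meet $\varphi_s$, while others must miss it. We reconcile the two demands by letting some $e_x$ depend on two coordinates.

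We use three lemmas. Given $\lambda\ne0$, say that $f$ \emph{threads} $\lambda\varphi_s$ if $f(x)$ lies strictly between $\lambda\varphi_s(x)$ and $\lambda\varphi_s(x^-)$ for every $x\in Q_s$.

\begin{lemma}\label{block}
If $f\colon\real\to\real$ is dense in $\real^2$, threads $\varphi_s$, and is disjoint from $\varphi_s$, then $f\notin\AC$.
\end{lemma}

\begin{proof}
The closure $\overline{\varphi_s}$ consists of the points $\la x,\varphi_s(x)\ra$ and $\la x,\varphi_s(x^-)\ra$, so $f$ misses it. Take $a<b$ with $f(a)>\varphi_s(a)$ and $f(b)<\varphi_s(b)$. Then $f$ misses the closed set
\[
H=\overline{\varphi_s}\cup\bigl(\{a\}\times(-\infty,\varphi_s(a)]\bigr)\cup\bigl(\{b\}\times[\varphi_s(b),\infty)\bigr).
\]
Suppose that a continuous $g$ misses $H$. Then $g(a)>\varphi_s(a)$ and $g(b)<\varphi_s(b)$. Let $x_0=\inf\{x\in[a,b]\colon g(x)\le\varphi_s(x)\}$. By right continuity $g(x_0)\le\varphi_s(x_0)$, so $x_0>a$. Passing to the limit from the left, $g(x_0)\ge\varphi_s(x_0^-)\ge\varphi_s(x_0)$. Hence $g$ meets $\varphi_s$, a contradiction.
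\end{proof}

\begin{lemma}\label{conn}
Let $f\colon\real\to\real$. Suppose that for every closed $H\subset\real^2$ disjoint from $f$ there are a meager $R\subset\real$ and a countable family $\G$ of functions $\lambda\varphi_s$, all threaded by $f$, such that $H\subset(R\times\real)\cup\bigcup\G$. Then $f$ is dense in $\real^2$ and $f\in\Conn$.
\end{lemma}

\begin{proof}
A nondegenerate closed rectangle admits no such cover, so $f$ is dense. A separation of some $f\restriction[a,b]$ would extend to a separation of $f$. Thus it suffices to prove that $f$ is connected.

Suppose not. Then $f$ is covered by two disjoint nonempty open sets $U_0,W_0\subset\real^2$, and $\overline{U_0}\cup\overline{W_0}=\real^2$. The open sets $U=\real^2\setminus\overline{W_0}\supset U_0$ and $W=\real^2\setminus\overline{U_0}\supset W_0$ are disjoint, and the closed set $H=\real^2\setminus(U\cup W)$ misses $f$ and lies in $\overline U\cap\overline W$. The nonempty open sets $\pi[U]$ and $\pi[W]$ cover $\real$, so they intersect. Since vertical lines are connected, their intersection lies in $\pi[H]$. Hence $\pi[H]$ is not meager.

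Take $R$ and $\G$ for $H$, enlarging $R$ so that it contains the discontinuity points of all $g\in\G$. For $x\in\pi[H]\setminus R$ the set $H_x$ is nonempty, closed, and countable, so it has an isolated point. Therefore there are $g\in\G$ and rationals $r<r'$ such that
\[
\Delta=\{x\notin R\colon r<g(x)<r'\text{ and }H_x\cap[r,r']=\{g(x)\}\}
\]
is not meager. It is then dense in some open interval $I$. Fix $x_1\in\Delta\cap I$. After shrinking $I$ around $x_1$, we may assume that $g[I]\subset(r,r')$ and that $I\times\{r,r'\}$ misses $H$. The sets
\begin{align*}
\Gamma^-&=(I\times\{r\})\cup\{\la x,y\ra\colon x\in\Delta\cap I,\ r\le y<g(x)\},\\
\Gamma^+&=(I\times\{r'\})\cup\{\la x,y\ra\colon x\in\Delta\cap I,\ g(x)<y\le r'\}
\end{align*}
are connected and miss $H$, and their union is dense in $I\times[r,r']$.

Let $x_0\in I$ be a discontinuity point of $g$. Since $f(x_0)$ is strictly between the one-sided limits of $g$ at $x_0$, the point $\la x_0,f(x_0)\ra$ is approached from one side by points of $\Gamma^-$ and from the other by points of $\Gamma^+$. It belongs to $U$ or $W$, say to $U$. Then $\Gamma^-\cup\Gamma^+\subset U$, so $W$ misses $I\times(r,r')$. This is impossible, as $\la x_1,g(x_1)\ra\in H\subset\overline W$.
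\end{proof}

The third lemma allows us to pass from ``fewer than $\co$'' to ``countably many'' in ZFC. We use two classical facts \cite[\S29]{Ke}. An uncountable analytic set has cardinality $\co$. Also, by a theorem of Mazurkiewicz and Sierpi\'nski, if $Z$ is a Borel subset of a product of two Polish spaces, then $\{u\colon Z_u\text{ is uncountable}\}$ is analytic.

\begin{lemma}\label{cover}
Let $\Lambda_0\subset(\real\setminus\{0\})\times\real$ and $X\subset\real$ have cardinality less than $\co$. Let $H\subset\real^2$ be a Borel set covered by $X\times\real$ and the graphs $\lambda\varphi_s$, $\la\lambda,s\ra\in\Lambda_0$. Then
\[
\Lambda=\{\la\lambda,s\ra\colon\lambda\ne0\text{ and }H\cap\lambda\varphi_s\text{ is uncountable}\}
\]
is a countable subset of $\Lambda_0$, and $H\setminus\bigcup_{\la\lambda,s\ra\in\Lambda}\lambda\varphi_s$ has a countable projection.
\end{lemma}

\begin{proof}
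If $\lambda\ne0$ and $\la\lambda,s\ra\notin\Lambda_0$, then by Lemma~\ref{stairs}(c) the Borel set $H\cap\lambda\varphi_s$ has cardinality less than $\co$, so it is countable. Thus $\Lambda\subset\Lambda_0$. By Lemma~\ref{stairs}(a) and the Mazurkiewicz--Sierpi\'nski theorem, $\Lambda$ is analytic. Hence it is countable. It follows that the projection in question is analytic. It is covered by $X$ and the countable sets $\pi[H\cap\lambda\varphi_s]$, $\la\lambda,s\ra\in\Lambda_0\setminus\Lambda$, so it is countable as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schemes} for $i=2$]
Define the scheme on $M$ by Lemma~\ref{columns}. For $H\subset\real^2$ write $H^*=H\setminus(M\times\real)$. Consider tasks of four kinds:
\begin{enumerate}
\item[(I)] a perfect set $P\subset\real\setminus M$;
\item[(II)] an ordinal $\xi<\co$;
\item[(III)] a pair $\la H,\eta\ra$, with $H\subset\real^2$ closed and $\eta<\co$;
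\item[(IV)] a tuple $\la H,\eta,s,\lambda,\sigma\ra$, with $H$ and $\eta$ as in (III), $s,\lambda,\sigma\in\real$, and $\lambda\notin\{0,\sigma\}$.
\end{enumerate}
Arrange them in a sequence of length $\co$ in which each task occurs $\co$ times.

\smallskip
\emph{The construction.} Before stage $\gamma<\co$ the forms $e_x$ have been defined on $M$ and on a set $X_\gamma\subset\real\setminus M$, and a set $\Sigma_\gamma$ of parameters $s$ has been selected, each with a label $\xi_s<\co$. The points treated in tasks (III) and (IV) are called \emph{special}. Each of them comes with a representation
\[
e_x=\alpha_xp_{\eta_x}+\beta_xp_{\zeta_x},
\]
where $\eta_x=\zeta_x$ is allowed. Let $F_\gamma$ be the subfield of $\real$ generated by the numbers $\alpha_x$, $\beta_x$, and $\varphi_s(x)$, for special $x\in X_\gamma$ and $s\in\Sigma_\gamma$, together with the numbers $\lambda$ and $\sigma$ from all tasks with index at most $\gamma$. These fields increase with $\gamma$. Each stage adds countably many points and at most one parameter, so $X_\gamma$, $\Sigma_\gamma$, and $F_\gamma$ have cardinality at most $|\gamma|+\omega<\co$. At stage $\gamma$ we act according to the kind of the task.

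(I) Choose $x\in P\setminus X_\gamma$ and put $e_x=0$.

(II) Select $s\notin(M\cup X_\gamma)+\rat$ such that $\varphi_s$ takes no value in $F_\gamma$. This is possible by Lemma~\ref{stairs}(a), since $M+\rat$ is meager. Put $\xi_s=\xi$. For each $x\in Q_s$ use Lemma~\ref{stairs}(e) to find $y_x\in(\varphi_s(x),\varphi_s(x^-))$ with $x\notin N(y_x)$, and put $e_x=y_xp_\xi$. As $s\in Q_s$, no parameter is selected twice.

(III) If there is $\la x,y\ra\in H^*$ with $x\notin X_\gamma$ and $\varphi_z(x)\notin yF_\gamma$ for all $z\in\Sigma_\gamma$, choose one and put $e_x=yp_\eta$. Here $\alpha_x=y$, $\beta_x=0$, and $\eta_x=\zeta_x=\eta$. Otherwise do nothing.

(IV) Do nothing unless $s\in\Sigma_\gamma$ and the Borel set $H^*\cap\lambda\varphi_s$ is uncountable. In that case it has cardinality $\co$, and by Lemma~\ref{stairs}(c) we can choose $x\notin X_\gamma$ such that $\la x,\lambda\varphi_s(x)\ra\in H^*$ and
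\begin{equation}\label{ratio}
\varphi_z(x)/\varphi_s(x)\notin F_\gamma\quad\text{for all }z\in\Sigma_\gamma\setminus\{s\}.
\end{equation}
Then choose a real $u$ outside the field generated by $F_\gamma\cup\{\varphi_z(x)\colon z\in\Sigma_\gamma\}$. Put $\eta_x=\eta$, $\zeta_x=\xi_s$, $\alpha_x=(\lambda-u\sigma)\varphi_s(x)$, and $\beta_x=u\varphi_s(x)$. Thus
\begin{equation}\label{mixed}
f_t(x)=\varphi_s(x)\bigl[\lambda t(\eta)+u\bigl(t(\xi_s)-\sigma t(\eta)\bigr)\bigr].
\end{equation}

At all points left untreated put $e_x=0$. The tasks (I) ensure \eqref{zeros}, and every point that is not special is safe. By Lemma~\ref{columns}, it remains to show that $f_t$ is a dense connectivity function for $t\ne0$, and that $f_t\notin\AC$ for $0\ne t\in T$. These properties are invariant under multiplication by nonzero reals. So fix $t\in\real^\co$ and $\eta_0<\co$ with $t(\eta_0)=1$.

\smallskip
\emph{The function $f_t$ is dense and belongs to $\Conn$.} We verify the hypothesis of Lemma~\ref{conn}. Let $H$ be closed and disjoint from $f_t$, and let $\gamma$ be a stage with the task $\la H,\eta_0\ra$. Nothing was done at this stage, since a chosen point would lie in $H\cap f_t$. Therefore $H^*$ is covered by $X_\gamma\times\real$ and the graphs $\lambda\varphi_s$ with $\lambda\in F_\gamma\setminus\{0\}$ and $s\in\Sigma_\gamma$. Apply Lemma~\ref{cover} to $H^*$. We obtain a countable $\Lambda$ such that, outside the vertical lines over $M$ and countably many others, $H$ is covered by the graphs $\lambda\varphi_s$, $\la\lambda,s\ra\in\Lambda$.

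Let $\la\lambda,s\ra\in\Lambda$, so that $s\in\Sigma_\gamma$, and put $\sigma=t(\xi_s)$. If $\sigma\ne\lambda$, then the task $\la H,\eta_0,s,\lambda,\sigma\ra$ occurs after stage $\gamma$ and, by \eqref{mixed}, produces a point of $H\cap f_t$. So $t(\xi_s)=\lambda$. Hence $f_t(x)=\lambda y_x$ for all $x\in Q_s$, and $f_t$ threads $\lambda\varphi_s$, as required.

\smallskip
\emph{If $t\in T$, then $f_t\notin\AC$.} By a \emph{collision} we mean a pair $\la x,z\ra$, consisting of a special point and a selected parameter, such that $t(\xi_z)=1$ and $f_t(x)=\varphi_z(x)$. Its \emph{stage} is the later of the stages at which $x$ and $z$ were chosen, and its \emph{trace} is the point $\la t(\eta_x),t(\zeta_x)\ra\in\real^2$. We will show that fewer than $\co$ parameters occur in collisions.

Given a collision $\la x,z\ra$ of stage $\gamma$, let $\ell$ be the set of all $\la a,b\ra\in\real^2$ with
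\[
\alpha_xa+\beta_xb=\varphi_z(x).
\]
If $x$ was chosen in a task (IV) with $s=z$, we add the equation $b=1$ to the definition of $\ell$. In either case $\ell$ contains the trace and is given by equations with coefficients in $F_{\gamma+1}$. We claim that
\begin{equation}\label{nopoint}
\ell\cap F_\gamma^2=\varnothing.
\end{equation}
Indeed, suppose that $\la a,b\ra\in\ell\cap F_\gamma^2$. If the task at stage $\gamma$ is of kind (II), then $\alpha_x,\beta_x\in F_\gamma$, so $\varphi_z(x)\in F_\gamma$, against the choice of $z$. If it is of kind (III), then $\varphi_z(x)=ya\in yF_\gamma$, against the choice of $\la x,y\ra$. If it is of kind (IV), then
\[
\lambda a+u(b-\sigma a)=\varphi_z(x)/\varphi_s(x).
\]
The choice of $u$ forces $b=\sigma a$. So $\varphi_z(x)/\varphi_s(x)=\lambda a\in F_\gamma$, and \eqref{ratio} gives $z=s$. But then $\lambda a=1=b=\sigma a$, although $\lambda\ne\sigma$. This proves \eqref{nopoint}.

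For $w\in\real^2$ let $\Pi_\gamma(w)$ be the set of common solutions $\la a,b\ra$ of all equations $c_1a+c_2b=c_0$, with $c_0,c_1,c_2\in F_\gamma$, that are satisfied by $w$. These are nonempty affine subspaces of $\real^2$, and they decrease as $\gamma$ grows. A consistent linear system has a solution in the field of its coefficients, so $\Pi_\gamma(w)$ meets $F_\gamma^2$. If $w$ is the trace of a collision of stage $\gamma$, then $\Pi_{\gamma+1}(w)\subset\ell$, and \eqref{nopoint} gives
\[
\dim\Pi_{\gamma+1}(w)<\dim\Pi_\gamma(w).
\]
Hence the collisions with a given trace have at most two different stages.

Moreover, all collisions of one stage have the same parameter $z$. For a stage of kind (II) this is clear. Otherwise $x$ is the only point chosen at that stage, and the equation $f_t(x)=\varphi_z(x)$ determines $z$ by Lemma~\ref{stairs}(a). All traces lie in $t[\co]\times t[\co]$. Therefore at most $2\,|t[\co]|^2<\co$ parameters occur in collisions.

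There are $\co$ selected parameters with the label $\eta_0$. Choose one, $z$, that occurs in no collision and is not in $S_t$. Since $t(\xi_z)=1$, the function $f_t$ threads $\varphi_z$ and differs from $\varphi_z$ at every special point. By \eqref{safe} it differs from $\varphi_z$ at all other points too. Lemma~\ref{block} gives $f_t\notin\AC$.
\end{proof}

\section{Spaceability of almost continuous Darboux functions on $\real^n$, $n\ge2$}\label{sec5}

For $n\ge2$ it is known that
\[
\Ext(\real^n)=\Conn(\real^n)=\PC(\real^n)\subset\AC(\real^n)\cap\D(\real^n).
\]
By \cite[Section 4]{CGPS}, where these relations are recalled, the numbers $\LL_p$, $\LL_u$, and $\LL$ equal $\co^+$ for $\Ext(\real^n)$, and $(2^\co)^+$ for both $\AC(\real^n)\setminus\D(\real^n)$ and $\D(\real^n)\setminus\AC(\real^n)$. Their values for $\AC(\real^n)\cap\D(\real^n)$ are the subject of \cite[Problem 4.9]{CGPS}.

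\begin{theorem}
For $n\ge2$,
\[
\LL_p\bigl((\AC(\real^n)\cap\D(\real^n))\setminus\Ext(\real^n)\bigr)=(2^\co)^+.
\]
In particular, $\LL_p$, $\LL_u$, and $\LL$ all equal $(2^\co)^+$ for $\AC(\real^n)\cap\D(\real^n)$.
\end{theorem}

\begin{proof}
Take a scheme from Theorem~\ref{schemes} with $i=1$ and put $h_t(x)=f_t(\|x\|)$ for $x\in\real^n$, with the Euclidean norm. These functions come from the scheme $x\mapsto e_{\|x\|}$, and $h_t\ne0$ for $t\ne0$. By Lemma~\ref{closed} they form a $\tau_p$-closed space of dimension $2^\co$. Fix $t\ne0$. Since the norm is continuous and $f_t\in\D$, we have $h_t\in\D(\real^n)$.

For almost continuity we adapt the composition argument that Stallings \cite{St} gave for compact domains. The map $\Phi(x,y)=\la\|x\|,y\ra$ from $\real^n\times\real$ to $\real^2$ is proper, hence closed. So, if $O\supset h_t$ is open, then $O'=\real^2\setminus\Phi[\real^{n+1}\setminus O]$ is an open set containing $f_t$. It contains a continuous $g\colon\real\to\real$, and the continuous function $x\mapsto g(\|x\|)$ is contained in $O$. Thus $h_t\in\AC(\real^n)$.

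Finally, let $x_0\ne0$ and let $W$ be an open neighborhood of $x_0$ inside the half-space $\{x\colon x\cdot x_0>0\}$. For all $r$ in some open interval $J$ around $\|x_0\|$, the sphere $\{x\colon\|x\|=r\}$ meets both $W$ and its complement. It is connected, so it meets $\bd(W)$. Hence $h_t[\bd(W)]$ contains the unbounded set $f_t[J]$. Therefore $h_t\notin\PC(\real^n)=\Ext(\real^n)$.
\end{proof}

\end{document}
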